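\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\triangleright}
\begin{document}

\begin{center}
\Large{BRST OPERATOR FOR QUANTUM LIE ALGEBRAS \\
FROM THE MAURER--CARTAN DERIVATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{center}
ABSTRACT
\end{center}

We give a short proof of the theorem of Isaev and Ogievetsky on the BRST operator $Q$ of a quantum Lie algebra. The ghost part of $Q$ is defined as the normally ordered form of the Maurer--Cartan derivation of the exterior algebra. The recurrence for its coefficients then follows from the Leibniz rule and does not have to be solved. We deduce that $Q^2=0$ for every quantum Lie algebra. In the Heisenberg double of a bicovariant calculus, $Q$ is shown to be bi-invariant and to generate the exterior differential.

\section{Introduction}

To a bicovariant differential calculus on a Hopf algebra, S.~Woronowicz \cite{Wor} attached an exterior algebra with a differential $d$ and a quantum Lie algebra of vector fields. D.~Bernard \cite{Ber} collected the structure constants of the latter into one Yang--Baxter matrix. After inner derivations are added, one obtains the Cartan calculus, which is a Heisenberg double \cite{SWZ}, \cite{RV}.

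The main result of A.~Isaev and O.~Ogievetsky in \cite{IO} states that $d$ is the graded commutator with a nilpotent element $Q$ whose coefficients obey a certain recurrence. Only the commutator with functions is checked there. In \cite{BIO} the recurrence is extracted from the part of $Q^2$ linear in the vector fields. It is an overdetermined system, and it was solved in \cite{IO2} by means of an identity in the group algebra of the braid group. The most complete treatment known to us is \cite{GIO}. It adds to this solution a second computation, by two nested inductions, which shows that the antisymmetric chains form a subcomplex of the bar complex. The equality $Q^2=0$ is then obtained by comparing $Q$ with the bar differential.

In this paper we construct the operator first and find its coefficients afterwards. The Maurer--Cartan equation defines a derivation $\delta$ of the algebra of ghosts, with $\delta^2=0$. Like any linear operator on that algebra, $\delta$ has a normally ordered expansion in ghosts and antighosts. We take this expansion as the ghost part of $Q$. The Leibniz rule for $\delta$ turns out to be the recurrence, and the remaining assertions take a few lines each. Neither the braid identity of \cite{IO2} nor the bar complex is needed.

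The two tools are known, and we include their proofs. The construction of $\delta$ by adjoining one generator is Woronowicz's \cite{Wor}. The fact that ghosts and antighosts generate all operators is familiar from $q$-boson algebras, see \cite{Mas}. The ghost part of $Q$ was already viewed as an additional ghost in \cite{IKO}, on the basis of the solution found in \cite{IO2}. Our contribution is to define it by $\delta$ and to derive the theorem from this definition.

Section 2 fixes the notation. Section 3 contains the two tools and the commutation relations of the Cartan calculus. The theorem is stated and proved in Section 4.

\section{Quantum Lie Algebras and Antisymmetrizers}

Let $V={\mathbb C}^N$, with basis $\{e_i\}$. Lower indices label rows and upper indices label columns. Numerical subscripts refer to tensor factors: $\chi_1\chi_2$ has entries $\chi_i\chi_j$, and $f_1\chi_2$ has entries $f^k_i\chi_j$.

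A quantum Lie algebra is determined by an invertible map $\sigma:V^{\otimes2}\to V^{\otimes2}$ and a map $C:V\to V^{\otimes2}$. Its generators $\chi_i$ satisfy
\begin{equation}\label{qla}
(1-\sigma)\,\chi_1\chi_2=C\chi .
\end{equation}
Write $\sigma_j$ for $\sigma$ acting on the factors $j,j+1$, and $C_j$ for $C$ acting on the factor $j$. The axioms are
\begin{equation}\label{ax}
\begin{array}{ll}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2 ,\qquad &
C_1C=(\sigma_2C_1+C_2)\,C ,\\[3pt]
C_1\sigma=\sigma_2\sigma_1C_2 , &
(\sigma_2C_1+C_2)\,\sigma=\sigma_1(\sigma_2C_1+C_2) ,
\end{array}
\end{equation}
together with
\begin{equation}\label{t}
C=(1-\sigma)\,t\qquad\mbox{for some }t:V\to V^{\otimes 2}.
\end{equation}
Condition (\ref{t}) expresses that $C$ has no component along the eigenvalue $1$ of $\sigma$. It holds in every bicovariant calculus, and it is just the solvability of the initial condition of the recurrence below.

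Following \cite{Ber}, put $\tilde V={\mathbb C}e_0\oplus V$ and extend $\sigma$ to an operator $R$ on $\tilde V^{\otimes2}$ by
\begin{equation}\label{R}
R(y\otimes e_0)=e_0\otimes y\quad(y\in\tilde V),\qquad
R(e_0\otimes x)=x\otimes e_0+Cx\quad(x\in V).
\end{equation}
Then $R_1R_2R_1=R_2R_1R_2$. Indeed, this is trivial on $\tilde V^{\otimes2}\otimes e_0$, and on $V^{\otimes3}$, $e_0\otimes e_0\otimes V$, $V\otimes e_0\otimes V$, $e_0\otimes V\otimes V$ it reduces to the four axioms (\ref{ax}), respectively.

For $w\in S_n$ let $\sigma_w$ be the product of the $\sigma_j$ along a reduced word of $w$. The antisymmetrizers of $\sigma$ and of $\sigma^{-1}$ are
\[
A_n=\sum_{w\in S_n}{\rm sgn}(w)\,\sigma_w ,\qquad
\bar A_n=\sum_{w\in S_n}{\rm sgn}(w)\,\sigma_w^{-1} .
\]
The height $h$ is the largest $n$ with $A_n\neq0$, or $\infty$ if there is none. Splitting $S_n$ into cosets shows that $A_n$ is divisible, on either side, by an antisymmetrizer $A_p$ acting on any $p$ consecutive factors. In particular,
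\begin{equation}\label{fact}
A_n=\alpha_n(A_{n-1}\otimes1)=\beta_n(1\otimes A_{n-1}),\qquad
\bar A_n=\bar\alpha_n(\bar A_{n-1}\otimes1).
\end{equation}
Here, with $s_n=\sigma_{n-1}\cdots\sigma_1$ and $s_1=1$,
\[
\alpha_n=\sum_{k=1}^n(-1)^{n-k}\sigma_k\cdots\sigma_{n-1},\qquad
\beta_n=\sum_{k=1}^n(-1)^{k-1}s_k ,
\]
and $\bar\alpha_n$ is $\alpha_n$ with $\sigma$ replaced by $\sigma^{-1}$. Note that $\bar\alpha_ns_n=(-1)^{n-1}\beta_n$.

For the longest permutation $w_0$ we have $\sigma_{w_0}=\sigma_{w_0w^{-1}}\sigma_w=\sigma_w\sigma_{w^{-1}w_0}$, whence $\sigma_{w_0}\bar A_n=\bar A_n\sigma_{w_0}=\pm A_n$. Therefore
\begin{equation}\label{ker}
\ker\bar A_n=\ker A_n ,\qquad {\rm im}\,\bar A_n={\rm im}\,A_n .
\end{equation}

We call a map $M:V^{\otimes m}\to V^{\otimes n}$ {\it admissible} if it is a linear combination of products of the maps $\sigma_j$ and $C_j$. Such a map satisfies
\begin{equation}\label{nat}
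(M\otimes1)\,s_{m+1}=s_{n+1}\,(1\otimes M).
\end{equation}
It suffices to check this for $M=\sigma_j$ and $M=C_j$, where it follows from the two axioms in the left column of (\ref{ax}).

\section{Ghosts and Cartan Calculus}

In this Section we prove two lemmas about ghosts and then describe the algebras in which $Q$ lives.

\subsection{Ghost algebra and normal ordering}

Let $\Omega^{(n)}$ be the row with entries $\Omega^{i_n}\cdots\Omega^{i_1}$, and $\gamma_{(n)}$ the column with entries $\gamma_{i_1}\cdots\gamma_{i_n}$. The ghost algebra ${\cal G}$ is generated by the $\Omega^i$ and $\gamma_i$, with relations
\begin{equation}\label{wedge}
\Omega^{(n)}c=0\ \mbox{ if }A_nc=0,\qquad
c'\gamma_{(n)}=0\ \mbox{ if }c'A_n=0,
\end{equation}
\begin{equation}\label{go}
\gamma_j\Omega^k=\delta^k_j-\Omega^p(\sigma^{-1})^{sk}_{pj}\,\gamma_s ,
\end{equation}
where $c$ is a numerical column and $c'$ a numerical row. The $\Omega^i$ alone, subject to (\ref{wedge}), generate the exterior algebra $\Lambda=\bigoplus_n\Lambda^n$, with $\Lambda^n=V^{\otimes n}/\ker A_n$.

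Choose $B_n$ with $A_nB_nA_n=A_n$. By (\ref{wedge}), $\Omega^{(n)}=\Omega^{(n)}B_nA_n$ and $\gamma_{(n)}=A_nB_n\gamma_{(n)}$. Thus
\begin{equation}\label{dep}
\Omega^{(m)}E\,\gamma_{(n)}\ \mbox{ depends only on }\ A_mEA_n ,
\end{equation}
even if the entries of $E$ lie in an algebra containing the ghosts.

Applying (\ref{go}) $n$ times gives (cf.\ \cite{BIO})
\begin{equation}\label{move}
\gamma_{(n)}\Omega^k=\bar\alpha_n(\gamma_{(n-1)}\otimes e_k)
+(-1)^n(\Omega\otimes1)\,s_{n+1}^{-1}(\gamma_{(n)}\otimes e_k),
\end{equation}
where $\Omega\otimes1$ contracts the first index with $\Omega$.

If $h=\infty$, we allow formal series in the number of $\gamma$'s. Identities are then read modulo the left ideal generated by the entries of $\gamma_{(n)}$, for every $n$. Only finitely many terms matter for each $n$, and the arguments below apply without change.

\vspace{.2cm}\noindent
{\bf Lemma 1.} {\it The algebra ${\cal G}$ acts on $\Lambda$, with $\Omega^i$ acting by left multiplication and $\gamma_i\cdot1=0$. Every linear operator on $\Lambda$ has the form $\sum_{m,n}\Omega^{(m)}E_{mn}\gamma_{(n)}$ with numerical $E_{mn}$, and it determines the tensors $A_mE_{mn}A_n$. In particular, the action is faithful.}

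\vspace{.1cm}\noindent
{\bf Proof.} On the free algebra generated by the $\Omega^i$, the rules $\gamma_i\cdot1=0$ and (\ref{go}) define operators $\gamma_i$ of degree $-1$. The last term of (\ref{move}) vanishes in degree $n-1$, so induction and (\ref{fact}) give
\begin{equation}\label{pair}
\gamma_{(n)}\cdot\Omega^{(n)}c=\bar A_nc .
\end{equation}
By (\ref{ker}), an element of degree $n$ is zero in $\Lambda$ exactly when all products of $n$ operators $\gamma_i$ kill it. Hence the $\gamma_i$ descend to $\Lambda$. If $c'A_p=0$ and $n\ge p$, then
\[
\gamma_{(n-p)}\cdot\big(c'\gamma_{(p)}\cdot\Omega^{(n)}c\big)=(1\otimes c')\bar A_nc=0,
\]
since ${\rm im}\,\bar A_n\subset{\rm im}\,(1\otimes A_p)$. So $c'\gamma_{(p)}$ acts as zero, and ${\cal G}$ acts on $\Lambda$.

The element $\Omega^{(m)}E\gamma_{(n)}$ kills $\Lambda^p$ for $p<n$ and sends $\Omega^{(n)}c$ to $\Omega^{(m)}E\bar A_nc$. By (\ref{ker}), every linear map $\Lambda^n\to\Lambda^m$ arises in this way, and the map is zero exactly when $A_mEA_n=0$. Matching a given operator on $\Lambda^0,\Lambda^1,\dots$ in turn, and using (\ref{dep}), we obtain the existence and uniqueness of the expansion. Faithfulness follows because (\ref{go}) brings every element of ${\cal G}$ to this form. $\bullet$

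\subsection{Maurer--Cartan derivation}

{\bf Lemma 2.} {\it The algebra $\Lambda$ has an odd derivation $\delta$ such that $\delta\Omega^k=-\Omega^{(2)}te_k$ and $\delta^2=0$.}

\vspace{.1cm}\noindent
{\bf Proof.} Let $\tilde\Lambda$ be the exterior algebra of $R$; it has one more generator $\Omega^0$. The antisymmetrizers of $R$ restrict on $V^{\otimes n}$ to those of $\sigma$, so $\Lambda$ is a subalgebra of $\tilde\Lambda$. By (\ref{t}) and (\ref{R}), the tensors $e_0\otimes e_0$ and $e_0\otimes e_k+e_k\otimes e_0+te_k$ are fixed by $R$. In $\tilde\Lambda$ this means that
\[
(\Omega^0)^2=0,\qquad [\Omega^0,\Omega^k]_+=-\Omega^{(2)}te_k .
\]
So the graded commutator with $\Omega^0$ preserves $\Lambda$ and squares to zero. Its restriction to $\Lambda$ is $\delta$. $\bullet$

\subsection{Vector fields and the Heisenberg double}

For an arbitrary quantum Lie algebra, let $U$ be the vector space with basis $\{1,\chi_j\}$. Define operators $r^k_i$ on $U$ by
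\[
r^k_i\tr1=\delta^k_i ,\qquad r^k_i\tr\chi_j=\sigma^{mk}_{ij}\chi_m+C^k_{ij} .
\]
The algebra ${\cal E}$ of \cite{BIO} is generated by the ghosts and the $\chi_i$, subject to (\ref{wedge}), (\ref{go}) and, for $u\in U$,
\begin{equation}\label{cross}
u\,\Omega^k=\Omega^i(r^k_i\tr u),\qquad
\gamma_i\,u=(r^k_i\tr u)\,\gamma_k,\qquad
\chi_i\,u=(r^k_i\tr u)\,\chi_k .
\end{equation}
The last of these relations is (\ref{qla}). Since $r_1r_2\tr\chi_3=\sigma_2\sigma_1\chi_1+\sigma_2C_1+C_2$, the axioms (\ref{ax}) say precisely that
\begin{equation}\label{rr}
\sigma\,r_1r_2=r_1r_2\,\sigma ,\qquad C\,r=r_1r_2\,C .
\end{equation}

Now consider a bicovariant calculus on a Hopf algebra ${\cal A}$ with invertible antipode $S$ and dual ${\cal A}^*$. We recall its standard description \cite{Wor}, \cite{RV}, \cite{IO}. The calculus is given by elements $r^k_i\in{\cal A}$ and $f^k_i,\chi_i\in{\cal A}^*$. The algebras ${\cal A}$ and ${\cal A}^*$ act on each other by $x\tr y=y_{(1)}\langle x,y_{(2)}\rangle$ and $y\triangleleft x=\langle x,y_{(1)}\rangle y_{(2)}$. The tensors $\sigma^{mk}_{ij}=\langle f^m_j,r^k_i\rangle$ and $C^k_{ij}=\langle\chi_j,r^k_i\rangle$ define a quantum Lie algebra, and the $r^k_i$ satisfy (\ref{rr}). The exterior algebra $\Gamma^\wedge$ is generated by ${\cal A}$ and the left-invariant forms $\omega^i$, and its differential is
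\begin{equation}\label{d}
da=(\chi_i\tr a)\,\omega^i\quad(a\in{\cal A}),\qquad
d\omega^k=-t^k_{ij}\,\omega^i\omega^j .
\end{equation}

The Heisenberg double ${\cal H}$ is generated by $\Gamma^\wedge$ and its dual $\Gamma^{\wedge*}$, the latter being generated by ${\cal A}^*$ and the inner derivations $\gamma_i$. It acts on $\Gamma^\wedge$. Forms act by left multiplication, and $\chi_i\cdot1=\gamma_i\cdot1=0$. The matrix $f$ is invertible, and one defines $\Omega^j$ by $\omega^k=\Omega^jf^k_j$. The elements $\Omega^i,\gamma_i$ commute with ${\cal A}$ and satisfy (\ref{wedge}), (\ref{go}). Moreover, (\ref{cross}) holds for all $u\in{\cal A}^*$, and
\begin{equation}\label{ff}
\begin{array}{c}
[\chi_i,a]=(\chi_j\tr a)f^j_i ,\qquad
\omega_1\omega_2=\Omega^{(2)}\sigma f_1f_2 ,\qquad
\sigma f_1f_2=f_1f_2\sigma ,\\[4pt]
\chi_1f_2=\sigma f_1\chi_2 ,\qquad
\sigma\chi_1f_2+Cf=f_1f_2C+f_1\chi_2 .
\end{array}
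\end{equation}
An element of ${\cal H}$ built from $\omega^i$, $\gamma_i$ and ${\cal A}^*$ is left-invariant. It is also right-invariant if it commutes with ${\cal A}^*$.

\vspace{.1cm}\noindent
{\bf Remark.} The first relation in (\ref{cross}) is usually written for $\omega$, as $u\,\omega^k=\omega^l(u\triangleleft r^k_l)$. The bicovariance condition $f^l_i(u\triangleleft r^k_l)=(r^l_i\tr u)f^k_l$ turns this into $u\,\Omega^lf^k_l=\Omega^i(r^l_i\tr u)f^k_l$, and $f$ cancels. Together with $r^k_i\tr f^p_j=\sigma^{mk}_{ij}f^p_m$, relations (\ref{cross}) give the formulas for $\omega_1\omega_2$ and $\chi_1f_2$ in (\ref{ff}).

\section{BRST Operator as a Normally Ordered Derivation}

We can now prove the theorem of \cite{IO}, together with its version \cite{BIO} for quantum Lie algebras that need not come from a Hopf algebra.

\vspace{.2cm}\noindent
{\bf Proposition.} {\it
{\rm (i)} For every quantum Lie algebra there exist tensors $X_n:V^{\otimes n}\to V^{\otimes(n+1)}$, $n\ge1$, such that $A_2X_1=-C$ and, for $n\ge2$,
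\begin{equation}\label{rec}
A_{n+1}X_nA_n=A_{n+1}\big((-1)^n\sigma_n\cdots\sigma_1-1\big)\,(1\otimes X_{n-1}A_{n-1}).
\end{equation}
The element
\begin{equation}\label{Q}
Q=\Omega^i\chi_i+\sum_{n=1}^{h-1}Q_{(n)},\qquad
Q_{(n)}=\Omega^{(n+1)}X_n\,\gamma_{(n)},
\end{equation}
does not depend on the choice of the solution.

{\rm (ii)} $Q^2=0$, both in ${\cal E}$ and in ${\cal H}$.

{\rm (iii)} In ${\cal H}$ the element $Q$ is bi-invariant, and
\begin{equation}\label{Qd}
[Q,x]_\pm=dx\qquad\mbox{for all }x\in\Gamma^\wedge .
\end{equation}
Conversely, if an element of the form {\rm(\ref{Q})} satisfies {\rm(\ref{Qd})}, then its coefficients obey the equations in {\rm(i)}.}

\vspace{.2cm}\noindent
{\bf Proof.} (i) Let $K$ be the normally ordered form of $\delta$, given by Lemma 1. Since $\delta$ has degree one and kills $1$, we have $K=\sum_{n\ge1}\Omega^{(n+1)}X_n\gamma_{(n)}$ for some $X_n$. The terms with $n\ge h$ vanish. As the action on $\Lambda$ is faithful, Lemma 2 gives the following identities in ${\cal G}$:
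\begin{equation}\label{K}
K^2=0,\qquad [K,\Omega^k]_+=-\Omega^{(2)}te_k .
\end{equation}

By (\ref{move}), the normally ordered form of the anticommutator is
\[
[K,\Omega^k]_+=\sum_{n\ge1}\Omega^{(n+1)}E_n(\gamma_{(n-1)}\otimes e_k),
\]
where $E_1=X_1$ and, for $n\ge2$,
\[
E_n=X_n\bar\alpha_n+(-1)^{n-1}(1\otimes X_{n-1})s_n^{-1}+X_{n-1}\otimes1 .
\]
The first two terms come from $K\Omega^k$ and the third from $\Omega^kK$. Comparing with (\ref{K}) by Lemma 1, we find $A_2X_1=-C$ and $A_{n+1}E_n(A_{n-1}\otimes1)=0$ for $n\ge2$.

Put $G_n=A_{n+1}X_nA_n$. Multiply the last equation on the right by $(-1)^{n-1}s_n$. Using $(A_{n-1}\otimes1)s_n=s_n(1\otimes A_{n-1})$, $\bar\alpha_ns_n=(-1)^{n-1}\beta_n$ and (\ref{fact}), we get
\[
G_n=(-1)^n\alpha_{n+1}(G_{n-1}\otimes1)s_n-\beta_{n+1}(1\otimes G_{n-1}).
\]
Since $G_1=-C$, every $G_n$ is admissible. So (\ref{nat}) applies to $G_{n-1}$, and
\begin{equation}\label{G}
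G_n=\big((-1)^n\alpha_{n+1}s_{n+1}-\beta_{n+1}\big)(1\otimes G_{n-1}).
\end{equation}
This is (\ref{rec}), in the form used in \cite{GIO}, because $\alpha_{n+1}s_{n+1}(1\otimes A_n)=A_{n+1}s_{n+1}$ and $\beta_{n+1}(1\otimes A_n)=A_{n+1}$. Thus a solution exists. By (\ref{G}), all solutions have the same $G_n$, and hence, by (\ref{dep}), the same $Q_{(n)}$.

\vspace{.1cm}
(ii) Write $Q=P+K$ with $P=\Omega^i\chi_i$. We claim that $P$ and $K$ commute with every $u$ occurring in (\ref{cross}). First, $uP=\Omega^i(r^k_i\tr u)\chi_k=Pu$. Next,
\[
[u,Q_{(n)}]=\Omega^{(n+1)}\big((r_1\cdots r_{n+1}X_n-X_nr_1\cdots r_n)\tr u\big)\gamma_{(n)} .
\]
By (\ref{rr}), admissible maps intertwine the products $r_1r_2\cdots$. This applies to $A_n$, $A_{n+1}$ and $G_n$, so
\[
A_{n+1}(r_1\cdots r_{n+1}X_n-X_nr_1\cdots r_n)A_n=r_1\cdots r_{n+1}G_n-G_nr_1\cdots r_n=0 .
\]
The claim now follows from (\ref{dep}).

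In particular, $P$ and $K$ commute with the $\chi_j$. By (\ref{qla}) and (\ref{t}), $A_2\chi_1\chi_2=A_2t\chi$. Therefore
\[
P^2=\Omega^jP\chi_j=\Omega^{(2)}\chi_1\chi_2=\Omega^{(2)}t\chi ,\qquad
[K,P]_+=[K,\Omega^k]_+\chi_k=-\Omega^{(2)}t\chi .
\]
Adding these and using $K^2=0$, we obtain $Q^2=0$.

\vspace{.1cm}
(iii) The element $Q$ is built from left-invariant elements, and we have just seen that it commutes with ${\cal A}^*$. So it is bi-invariant.

Both sides of (\ref{Qd}) are odd derivations in $x$, so it suffices to check generators. Ghosts commute with $a\in{\cal A}$, hence
\[
[Q,a]=\Omega^i[\chi_i,a]=(\chi_j\tr a)\,\Omega^if^j_i=da .
\]
Since $Q$ commutes with $f$, relations (\ref{cross}) and (\ref{K}) give, for the row $\omega=\Omega f$,
\[
[Q,\omega]_+=[Q,\Omega]_+f=\Omega^{(2)}\big((1+\sigma)\chi_1f_2+(C-t)f\big).
\]
By (\ref{d}) and (\ref{ff}), $d\omega=-\Omega^{(2)}\sigma f_1f_2t$. To compare the two expressions we apply $A_2=1-\sigma$ to their coefficients. As $C-t=-\sigma t$, the first gives, by (\ref{ff}),
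\[
(1-\sigma^2)\chi_1f_2-\sigma Cf=\sigma\,(f_1\chi_2-\sigma\chi_1f_2-Cf)=-\sigma f_1f_2C .
\]
The second also gives $-\sigma f_1f_2C$. This proves (\ref{Qd}).

Conversely, let $Q'$ have the form (\ref{Q}), with coefficients $X'_n$, and satisfy (\ref{Qd}). Then $Q'-Q$ graded-commutes with $\Gamma^\wedge$ and kills $1$, so it acts on $\Gamma^\wedge$ as zero. By (\ref{pair}), the ${\cal G}$-submodule of $\Gamma^\wedge$ generated by $1$ is a copy of $\Lambda$. Lemma 1 gives $A_{n+1}X'_nA_n=G_n$, so the $X'_n$ satisfy the initial condition and (\ref{G}), that is, (\ref{rec}). $\bullet$

\vspace{.2cm}\noindent
{\bf Remark 1.} Iteration of (\ref{rec}) gives
\[
G_n=-A_{n+1}T_1\cdots T_{n-1}(1\otimes t),\qquad
T_j=(-1)^{n+1-j}\sigma_n\cdots\sigma_j-1 ,
\]
with $t$ acting on the last factor. The recurrence is solvable exactly when this expression is divisible on the right by $A_n$. The formula does not make this visible, and the braid identity of \cite{IO2}, \cite{GIO} serves to prove it. In our proof the divisibility is automatic, because $\delta$ is an operator on $\Lambda$.

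\vspace{.1cm}\noindent
{\bf Remark 2.} For $h<\infty$ the form (\ref{Q}) need not be assumed: $Q$ is the only odd element of ${\cal H}$ which satisfies (\ref{Qd}) and kills $1$. Indeed, the difference $Z$ of two such elements acts on $\Gamma^\wedge$ as zero. Write $Z=\sum_\nu x_\nu y_\nu$ with linearly independent $x_\nu\in\Gamma^\wedge$ and with $y_\nu\in\Gamma^{\wedge*}$. For every $z\in\Gamma^\wedge$ the antipode axiom gives
\[
\sum_\nu x_\nu\langle y_\nu,z\rangle
=(-1)^{\deg z_{(1)}\deg z_{(2)}}\,(Z\cdot z_{(2)})\,S^{-1}(z_{(1)})=0 .
\]
The pairing is non-degenerate, so all $y_\nu$ vanish.

\end{document}
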